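\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{\bf A Short Proof of Exponential Wasserstein Contraction for Ultracontractive Diffusion Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F.-Y. Wang proved that an ultracontractive diffusion semigroup $P_t$ with Bakry--\'Emery curvature bounded below, possibly by a negative constant, satisfies
$$W_p(\mu_1P_t,\mu_2P_t)\le c\e^{-\lambda t}W_p(\mu_1,\mu_2),\qquad t\ge0,\ p\in[1,\infty],$$
with $c,\lambda>0$ independent of $p$. We give a short proof, which combines a Doeblin argument with Strassen's description of $W_\infty$ by neighbourhoods of sets. It needs no Dirichlet form, no spectral gap criterion and no duality with gradient estimates. It also shows that $W_\infty(\mu_1P_t,\mu_2P_t)\le c\e^{-\lambda t}$ for large $t$, uniformly over all initial distributions, even on a non-compact manifold.
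\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete connected Riemannian manifold whose boundary is empty or convex, $\rho$ is its distance, and $\rho_o=\rho(o,\cdot)$ for a fixed $o\in M$. Given a $C^1$ vector field $Z$, let $P_t$ be the semigroup of the diffusion with generator $L=\Delta+Z$, reflected at the boundary if there is one. Our standing assumption is that for some $K>0$,
\begin{equation}\label{C}
\Ric_Z:=\Ric-\nabla Z\ge -K.
\end{equation}
The diffusion is then non-explosive. We write $\mathscr P(M)$ for the probability measures on $M$, $\nu P_t$ for the law at time $t$ when the initial law is $\nu$, and $W_p$ for the $L^p$ Wasserstein distance. Condition \eqref{C} allows $W_p$ to grow by the factor $\e^{Kt}$. We are concerned with the long-time estimate
\begin{equation}\label{W}
W_p(\mu_1P_t,\mu_2P_t)\le c\e^{-\lambda t}W_p(\mu_1,\mu_2),\qquad t\ge0,\ \mu_1,\mu_2\in\mathscr P(M).
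\end{equation}

For drifts on $\mathbb R^d$ that are dissipative at large distances, Eberle \cite{Eb} obtained \eqref{W} with $p=1$ by reflection coupling. Luo and J. Wang \cite{LW} treated $p>1$ with a bound that is not linear in the initial distance. F.-Y. Wang \cite[Theorem 2.3]{W20} then proved \eqref{W} for all $p\in[1,\infty]$ at once, and for Orlicz norms as well, whenever $P_t$ is ultracontractive. That theorem is the subject of this paper. The results of \cite{W20} on dissipativity at large distances and on multiplicative noise are not considered here.

Later work includes explicit rates on static and evolving manifolds \cite{CTZ}, variable curvature bounds and $W_1$ decay for ultrabounded semigroups \cite{CFG}, and drift criteria for Kantorovich contraction \cite{DG}. Monmarch\'e \cite{Mo} analyses synchronous couplings and shows that, for elliptic equations, they cannot improve on the curvature bound as $p\to\infty$. We know of no earlier proof of Wang's theorem other than the original one.

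That proof starts from a defective Poincar\'e inequality and removes the defect by the spectral gap criterion of \cite{W14}. It then derives, in turn, decay in $L^2$, decay of the Dirichlet energy, a two-sided heat kernel bound, and the estimate $|\nabla P_tf|\le c\e^{-\lambda t}P_t|\nabla f|$. Kuwada's duality \cite{K10,K13} finally converts this into \eqref{W}.

We work directly with sets. Let $\mu$ be the invariant measure and $F^r$ the closed $r$-neighbourhood of a closed set $F$. By Strassen's theorem, $W_\infty(\delta_xP_t,\delta_yP_t)\le r$ as soon as, for every $F$,
\begin{equation}\label{idea}
P_t1_F(x)-P_t1_F(y)\le P_t1_{F^r\setminus F}(y).
\end{equation}
Both sides can be compared with the single number $m=\mu(F^r\setminus F)$. The function $P_11_F$ varies by $O(m)$ over distances of order $r$, so a Doeblin estimate makes the left side $O(\e^{-\lambda t}\rho(x,y)\,m/r)$. The same Doeblin estimate makes the right side at least $m/2$. Hence $r$ can be taken of order $\e^{-\lambda t}\rho(x,y)$.

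Several ingredients are borrowed. The mixing argument goes back to Doeblin and Dobrushin \cite{Do}. Inequality \eqref{idea} with $r=\e^{Kt}\rho(x,y)$ is the isoperimetric Harnack inequality of Bakry, Gentil and Ledoux \cite[Theorem 3.2]{BGL}. From \cite{W20} we keep the idea of using an upper kernel bound at a fixed time together with a lower one at large times, and the use of the product coupling. What we add is the comparison of the two sides of \eqref{idea}. Wang's theorem also has a second assertion, a log-Sobolev inequality. We prove it for completeness by the classical arguments of Bakry--\'Emery \cite{BE} and Gross \cite{Gr}, as in \cite{W20}, and claim no novelty there.

Section 2 states the theorem. Section 3 lists the standard facts we use and proves the mixing estimate. Section 4 proves the theorem.

\section{Main result and an example}

Let $\mathscr N$ be the class of convex $C^1$ functions $\Phi:[0,\infty)\to[0,\infty)$ that vanish only at $0$ and satisfy $\Phi(r)/r\to\infty$ as $r\to\infty$. Put $\Phi_p(r)=r^p$ and $\bar{\mathscr N}=\mathscr N\cup\{\Phi_1,\Phi_\infty\}$. For $\Phi\in\bar{\mathscr N}$ define
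$$\|f\|_{L^\Phi(\pi)}=\inf\{r>0:\pi(\Phi(|f|/r))\le1\},\qquad W_\Phi(\mu_1,\mu_2)=\inf_\pi\|\rho\|_{L^\Phi(\pi)},$$
where $\pi$ runs over the couplings of $\mu_1$ and $\mu_2$. By convention $L^{\Phi_\infty}=L^\infty$ and $\Phi_\infty^{-1}(1)=1$. Thus $W_{\Phi_p}=W_p$ for $p\in[1,\infty]$.

The semigroup is \emph{ultracontractive} if it has an invariant probability measure $\mu$ and
$$A_t:=\|P_t\|_{L^1(\mu)\to L^\infty(\mu)}<\infty,\qquad t>0.$$
In that case we set
$$G_\Phi(t)=\inf\big\{r>0:(\mu\times\mu)(\Phi(\rho/r))\le A_{t/2}^{-2}\big\},$$
read as $\|\rho\|_{L^\infty(\mu\times\mu)}$ when $\Phi=\Phi_\infty$. It is \emph{hypercontractive} if it has a unique invariant probability measure $\mu$ and $\|P_t\|_{L^2(\mu)\to L^4(\mu)}=1$ for large $t$.

\begin{thm}\label{T}
Assume \eqref{C}.
\begin{enumerate}
\item[$(1)$] Let $P_t$ be ultracontractive. There are $c,\lambda,T>0$ such that for all $\Phi\in\bar{\mathscr N}$ and $\mu_1,\mu_2\in\mathscr P(M)$,
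\begin{equation}\label{main}
W_\Phi(\mu_1P_t,\mu_2P_t)\le c\e^{-\lambda t}\min\{W_\Phi(\mu_1,\mu_2),\,G_\Phi(t)\},\qquad t>0,
\end{equation}
and
\begin{equation}\label{unif}
W_\infty(\mu_1P_t,\mu_2P_t)\le c\e^{-\lambda t},\qquad t\ge T.
\end{equation}
In particular, for $t>0$, $x,y\in M$ and $p\in[1,\infty]$,
\begin{align}
W_\Phi(\delta_xP_t,\delta_yP_t)&\le c\e^{-\lambda t}\min\Big\{\frac{\rho(x,y)}{\Phi^{-1}(1)},\,G_\Phi(t)\Big\},\label{dirac}\\
W_p(\mu_1P_t,\mu_2P_t)&\le c\e^{-\lambda t}\min\Big\{W_p(\mu_1,\mu_2),\,\|\rho\|_{L^p(\mu\times\mu)}A_{t/2}^{2/p}\Big\}.\label{Wp}
\end{align}
\item[$(2)$] Suppose that for some $c,\lambda>0$,
\begin{equation}\label{inf}
W_\infty(\delta_xP_t,\delta_yP_t)\le c\e^{-\lambda t}\rho(x,y),\qquad t\ge0,\ x,y\in M.
\end{equation}
Then $P_t$ is hypercontractive, and its invariant probability measure $\mu$ satisfies
\begin{equation}\label{LS}
\Ent_\mu(f^2):=\mu(f^2\log f^2)-\mu(f^2)\log\mu(f^2)\le\frac{2c^2}{\lambda}\,\mu(|\nabla f|^2),\quad f\in C_b^1(M).
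\end{equation}
\end{enumerate}
\end{thm}

Assertions \eqref{dirac}, \eqref{Wp} and (2) make up \cite[Theorem 2.3]{W20}, with one necessary correction. In the arXiv version of that paper, the factor $1/\Phi^{-1}(1)$ in \eqref{dirac} multiplies both entries of the minimum. That form follows from \eqref{dirac} when $\Phi^{-1}(1)\le1$, which includes every $\Phi_p$. It follows for any other fixed $\Phi$ if $c$ may depend on $\Phi$. It cannot hold uniformly in $\Phi$: for $\Phi(r)=(r/a)^2$ it would read
$$W_2(\delta_xP_t,\delta_yP_t)\le a^{-1}c\e^{-\lambda t}G_{\Phi_2}(t).$$
Here $G_{\Phi_2}(t)<\infty$ by Lemma \ref{mix} below, so letting $a\to\infty$ would give $\delta_xP_t=\delta_yP_t$ for all $x,y$ and all $t>0$, which is false.

Estimate \eqref{unif} is additional. It does not follow from \eqref{Wp} when $M$ is non-compact, since the second entry of the minimum is then infinite for $p=\infty$.

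\paragraph{Example 2.1.} Take $M=\mathbb R^d$ and $Z(x)=(\beta-|x|^2)x$ with $\beta>0$. Then $\Ric_Z\ge-\beta$, with equality at the origin, and $P_t$ is symmetric and ultracontractive (see \cite{RW}). By \eqref{unif}, at any time $t\ge T$ the laws of the process from two arbitrary initial distributions can be coupled at distance at most $c\e^{-\lambda t}$ almost surely.

\section{Preparations}

\subsection{Couplings and neighbourhoods of sets}

For a closed set $F$ and $r\ge0$, write $F^r=\{z:\rho(z,F)\le r\}$.

\begin{prp}\label{St}
\begin{enumerate}
\item[$(1)$] For $\nu_1,\nu_2\in\mathscr P(M)$ and $r\ge0$, the following are equivalent: $W_\infty(\nu_1,\nu_2)\le r$; some coupling of $\nu_1,\nu_2$ is carried by $\{\rho\le r\}$; $\nu_1(F)\le\nu_2(F^r)$ for all closed $F$.
\item[$(2)$] If $W_\infty(\delta_xP_t,\delta_yP_t)\le a\rho(x,y)$ for all $x,y\in M$, then
$$W_\Phi(\mu_1P_t,\mu_2P_t)\le aW_\Phi(\mu_1,\mu_2),\qquad \Phi\in\bar{\mathscr N},\ \mu_1,\mu_2\in\mathscr P(M).$$
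\end{enumerate}
\end{prp}

\begin{proof}
(1) is Strassen's theorem \cite[Theorem 11]{St}, together with weak compactness of the set of couplings.

(2) Choose, measurably in $(x,y)$, a coupling $\pi_{x,y}$ of $\delta_xP_t$ and $\delta_yP_t$ carried by $\{\rho\le a\rho(x,y)\}$. This is possible because optimal plans for a bounded continuous cost can be selected measurably in the marginals \cite[Corollary 5.22]{Vi}: use the marginals $(\delta_xP_t)\times\delta_{a\rho(x,y)}$ and $\delta_yP_t$ and the cost $((z,s),w)\mapsto1\wedge(\rho(z,w)-s)^+$. If $\pi$ couples $\mu_1$ and $\mu_2$, then $\pi'=\int\pi_{x,y}\,\pi(\dd x,\dd y)$ couples $\mu_1P_t$ and $\mu_2P_t$, and $\|\rho\|_{L^\Phi(\pi')}\le a\|\rho\|_{L^\Phi(\pi)}$.
\end{proof}

\subsection{Finite-time consequences of the curvature bound}

We use three standard consequences of \eqref{C}, none of which involves ultracontractivity or long-time decay. For $t>0$, $x,y\in M$ and bounded Lipschitz $f$,
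\begin{align}
&W_\infty(\delta_xP_t,\delta_yP_t)\le\e^{Kt}\rho(x,y),\label{par}\\
&H(\delta_xP_t\,|\,\delta_yP_t)\le k_t\rho(x,y)^2,\qquad k_t:=\frac{K}{2(1-\e^{-2Kt})},\label{ent}\\
&P_tf^2-(P_tf)^2\le K^{-1}(\e^{2Kt}-1)\|\nabla f\|_\infty^2,\label{var}
\end{align}
where $H$ is relative entropy. The first comes from coupling by parallel displacement \cite[Theorem 1.1]{W13}, the second is \cite[Theorem 1.1]{W10}, and the third is \cite[Theorem 2.4]{W13}. See also \cite{RS,WB}.

Write $\osc f=\sup f-\inf f$. For bounded measurable $f$, \eqref{ent} gives
\begin{equation}\label{tv}
|P_tf(x)-P_tf(y)|\le\sqrt{1-\e^{-k_t\rho(x,y)^2}}\ \osc f.
\end{equation}
This is the Bretagnolle--Huber inequality \cite{BH}: if $p,q$ are probability densities and $v=\frac12\int|p-q|$, then by the Cauchy--Schwarz and Jensen inequalities,
$$\textstyle 1-v^2=\int(p\wedge q)\int(p\vee q)\ge\big(\int\sqrt{pq}\,\big)^2\ge\exp\big(-\int p\log\frac pq\big).$$

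We need \eqref{var} only to see that
\begin{equation}\label{mom}
P_t\rho_o^2(o)<\infty.
\end{equation}
Indeed, apply it to $f=\rho_o\wedge n$ and let $n\to\infty$. Then $(\rho_o(z)-\rho_o(w))^2$ is integrable for $(\delta_oP_t)\times(\delta_oP_t)$, and Fubini's theorem gives \eqref{mom}.

\subsection{Exponential mixing}

Let $P_t$ be ultracontractive. The measure $\mu$ has full support, since the diffusion reaches every non-empty open set with positive probability, and $P_tf$ is continuous by \eqref{tv}. So for bounded measurable $f\ge0$ and $t>0$,
\begin{equation}\label{up}
P_tf\le A_t\,\mu(f)\quad\text{at every point of }M.
\end{equation}
From now on $A=A_1$ and $k=k_1$.

\begin{lem}\label{mix}
There are $c_1,\lambda>0$ such that for bounded measurable $f$,
\begin{equation}\label{doe}
|P_tf(x)-P_tf(y)|\le c_1\e^{-\lambda t}\,(1\wedge\rho(x,y))\,\mu(|f|),\qquad t\ge2,\ x,y\in M.
\end{equation}
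Consequently, there is $t_0\ge2$ such that
\begin{equation}\label{low}
\delta_yP_t\ge\tfrac12\mu,\qquad t\ge t_0,\ y\in M,
\end{equation}
and $\mu(\rho_o^2)<\infty$.
\end{lem}

\begin{proof}
Take a ball $B$ with $\mu(B^c)\le1/(2A)$, and let $D$ be its diameter. By \eqref{up}, $P_11_B\ge\frac12$ everywhere. For $0\le f\le1$ and $u=P_1f$, it follows that
$$\tfrac12\inf_Bu\le P_1u\le\tfrac12+\tfrac12\sup_Bu.$$
By \eqref{tv}, $\sup_Bu-\inf_Bu\le\theta:=(1-\e^{-kD^2})^{1/2}<1$. Define $\lambda>0$ by $\e^{-2\lambda}=(1+\theta)/2$. We have shown that $P_2$ multiplies oscillations by at most $\e^{-2\lambda}$. Hence $P_s$ multiplies them by at most $\e^{-\lambda(s-2)}$ for all $s\ge0$.

Now write $P_tf=P_1P_{t-2}P_1f$. By \eqref{up}, $\osc P_1f\le A\mu(|f|)$. Applying \eqref{tv} to the outer factor $P_1$ gives \eqref{doe} with $c_1=(1+\sqrt k)A\e^{4\lambda}$.

Integrating \eqref{doe} against $\mu(\dd x)$ yields $|P_tf-\mu(f)|\le c_1\e^{-\lambda t}\mu(|f|)$, which implies \eqref{low}. Finally, $\mu(\rho_o^2)\le2P_{t_0}\rho_o^2(o)<\infty$ by \eqref{mom}.
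\end{proof}

\section{Proof of Theorem \ref{T}}

\begin{proof}[Proof of $(1)$]
(a) Let $F$ be closed and $r\in(0,1]$. Put $m=\mu(F^r\setminus F)$ and $g=P_11_F$. If $\rho(z,w)\le\e^{-K}r$, then \eqref{par} and \eqref{up} give
$$g(z)\le P_11_{F^r}(w)=g(w)+P_11_{F^r\setminus F}(w)\le g(w)+Am,$$
and likewise with $z$ and $w$ exchanged. A minimal geodesic from $o$ to $z$ splits into at most $(1+\e^K\rho_o(z))/r$ pieces of length at most $\e^{-K}r$. Summing over the pieces and integrating in $z$, we get
\begin{equation}\label{key}
\mu(|g-g(o)|)\le\frac{c_2m}{r},\qquad c_2:=A\big(1+\e^K\mu(\rho_o)\big)<\infty.
\end{equation}

(b) Fix $T\ge t_0+1$ with $2c_1c_2\e^{-\lambda(T-1)}\le1$. For $t\ge T$ and $x\ne y$, choose
$$r=2c_1c_2\e^{-\lambda(t-1)}(1\wedge\rho(x,y))\in(0,1].$$
Apply \eqref{doe} at time $t-1$ to $g-g(o)$, and then use \eqref{key} and \eqref{low}:
$$P_t1_F(x)-P_t1_F(y)\le c_1\e^{-\lambda(t-1)}(1\wedge\rho(x,y))\,\frac{c_2m}{r}=\frac m2\le P_t1_{F^r\setminus F}(y).$$
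Thus $P_t1_F(x)\le P_t1_{F^r}(y)$ for every closed $F$, and Proposition \ref{St}(1) gives
\begin{equation}\label{res}
W_\infty(\delta_xP_t,\delta_yP_t)\le2c_1c_2\e^{-\lambda(t-1)}(1\wedge\rho(x,y)),\qquad t\ge T.
\end{equation}
Using \eqref{par} for $t\le T$, we obtain \eqref{inf} with $c=\max\{2c_1c_2\e^\lambda,\e^{(K+\lambda)T}\}$.

(c) It remains to pass to general $\mu_1,\mu_2$ and $\Phi$. For $t\ge T$ and $r=c\e^{-\lambda t}$, \eqref{res} gives $P_t1_F(x)\le P_t1_{F^r}(y)$ for all $x,y$. Integrating against $\mu_1(\dd x)\mu_2(\dd y)$ and using Proposition \ref{St}(1) proves \eqref{unif}.

By \eqref{inf} and Proposition \ref{St}(2),
$$W_\Phi(\mu_1P_t,\mu_2P_t)\le c\e^{-\lambda t}W_\Phi(\mu_1,\mu_2),\qquad t\ge0.$$
By \eqref{up}, the product coupling of $\mu_1P_{t/2}$ and $\mu_2P_{t/2}$ is at most $A_{t/2}^2\,\mu\times\mu$. Therefore
$$W_\Phi(\mu_1P_t,\mu_2P_t)\le c\e^{-\lambda t/2}W_\Phi(\mu_1P_{t/2},\mu_2P_{t/2})\le c\e^{-\lambda t/2}G_\Phi(t).$$
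This proves \eqref{main}, with $\lambda/2$ in place of $\lambda$. Estimates \eqref{dirac} and \eqref{Wp} are special cases, because $W_\Phi(\delta_x,\delta_y)=\rho(x,y)/\Phi^{-1}(1)$ and $G_{\Phi_p}(t)=\|\rho\|_{L^p(\mu\times\mu)}A_{t/2}^{2/p}$.
\end{proof}

\begin{proof}[Proof of $(2)$]
Put $\kappa_t=c\e^{-\lambda t}$ and $C=2c^2/\lambda=4\int_0^\infty\kappa_t^2\,\dd t$.

(a) By \eqref{mom} and Proposition \ref{St}(2), $\nu\mapsto\nu P_t$ is a $\kappa_t$-Lipschitz self-map of the complete metric space $(\{\nu\in\mathscr P(M):\nu(\rho_o)<\infty\},W_1)$. Fix $s$ with $\kappa_s<1$, and let $\mu$ be the unique fixed point of $P_s$ in this space. Each $\mu P_t$ is also a fixed point, so $\mu$ is invariant. Moreover $W_1(\delta_xP_t,\mu)\le\kappa_tW_1(\delta_x,\mu)\to0$. Hence $P_tf\to\mu(f)$ pointwise for $f\in C_b(M)$, and there is no other invariant probability measure.

(b) Let $h\in C_b^1(M)$. The coupling given by \eqref{inf} shows that
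$$|P_th(x)-P_th(y)|\le\kappa_t\rho(x,y)\int_M\ \sup_{w:\,\rho(z,w)\le\kappa_t\rho(x,y)}|\nabla h|(w)\ (\delta_xP_t)(\dd z).$$
Letting $y\to x$ gives $|\nabla P_th|\le\kappa_tP_t|\nabla h|$. Suppose also that $\inf h>0$, and let $X_s$ be the diffusion. For $\psi\in C^2((0,\infty))$, It\^o's formula applied to the bounded martingale $P_{t-s}h(X_s)$ yields
\begin{equation}\label{ito}
P_t\psi(h)-\psi(P_th)=\int_0^tP_{t-s}\big(\psi''(P_sh)|\nabla P_sh|^2\big)\,\dd s.
\end{equation}
Take $\psi(u)=u\log u$ and $h=f^2+\varepsilon$, with $f\in C_b^1(M)$ and $\varepsilon>0$. By the Cauchy--Schwarz inequality, $|\nabla P_sh|^2\le4\kappa_s^2(P_sh)P_s|\nabla f|^2$. So the right side of \eqref{ito} is at most $CP_t|\nabla f|^2$. Letting $t\to\infty$ and then $\varepsilon\to0$ proves \eqref{LS}.

(c) Let $h\in C_b^1(M)$ with $\inf h>0$, and write $u=P_th$. Integrating \eqref{ito} against $\mu$ shows that for fixed $q>1$,
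$$\frac{\dd}{\dd t}\mu(u^q)=-q(q-1)\mu(u^{q-2}|\nabla u|^2).$$
No symmetry of $P_t$ is needed for this. Now take $q=q(t)=1+\e^{4t/C}$, so that $q'=4(q-1)/C$. By \eqref{LS} applied to $u^{q/2}$,
$$\mu(u^q)\,\frac{\dd}{\dd t}\log\|u\|_{L^q(\mu)}=\frac{q'}{q^2}\Ent_\mu(u^q)-(q-1)\mu(u^{q-2}|\nabla u|^2)\le0.$$
Thus $\|P_th\|_{L^{q(t)}(\mu)}\le\|h\|_{L^2(\mu)}$. By density and positivity of $P_t$, this extends to all $h\in L^2(\mu)$. Hence $\|P_t\|_{L^2(\mu)\to L^4(\mu)}=1$ for $t\ge\frac C4\log3$.
\end{proof}

\end{document}
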